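\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rmld}{\operatorname{rmld}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
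\newcommand{\eu}{\chi_{\mathrm{top}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Reciprocal ML degrees of block diagonal and general models]{Reciprocal maximum likelihood degrees of block diagonal and general linear concentration models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17, 05B35, 62R01}
\keywords{maximum likelihood degrees, linear covariance models, polymatroids, complete quadrics}

\begin{document}

\begin{abstract}
We prove that an $r$-dimensional linear space of block diagonal symmetric matrices, with blocks of any sizes, has reciprocal maximum likelihood degree at most $(-2)^r\chi_{P,\mathbf n}(\frac12)$, and we determine exactly when equality holds. Here $\chi_{P,\mathbf n}$ is an explicitly weighted characteristic polynomial of the associated polymatroid. Blocks of size one give the formula of Eur, Fife, Samper, and Seynnaeve. A single block gives a formula for general linear spaces of symmetric matrices of every dimension, and proves the polynomiality conjecture of Sturmfels, Timme, and Zwiernik. We also show that the degree is odd for every real model containing a positive definite matrix.
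\end{abstract}

\maketitle

\section{Introduction}

Write $\bS^n$ for the vector space of complex symmetric matrices of size $n$. Each $S\in\bS^n$ has a \textbf{log-likelihood function}
\[
\ell_S(K)=\log\det K-\tr(SK).
\]
Given a linear subspace $\cL\subseteq\bS^n$, let $U(\cL)$ be its set of invertible elements. The \textbf{reciprocal maximum likelihood degree} $\rmld(\cL)$ counts the critical points of $\Sigma\mapsto\ell_S(\Sigma^{-1})$ on $U(\cL)$ for general $S$.

\medskip
This is the terminology of \cite{EFSS}. In \cite{STZ,CMR,Man} the same number is called the ML degree of the linear covariance model $\cL$. Eur, Fife, Samper, and Seynnaeve \cite[Theorem 1.1]{EFSS} proved that
\begin{equation}\label{eq:EFSS}
\rmld(\cL)=(-2)^r\chi_M(\tfrac12)
\end{equation}
when $\cL$ is an $r$-dimensional space of \emph{diagonal} matrices with matroid $M$. Less is known for other spaces. Pencils are classified in \cite{FMS}. For a general $\cL\subseteq \bS^n$ of dimension $r$, write $\delta(n,r):=\rmld(\cL)$. Sturmfels, Timme, and Zwiernik \cite[Conjecture 4.2]{STZ} conjectured that $\delta(n,r)$ is a polynomial in $n$ of degree $r-1$. This was proved for $r=2$ by Coons, Marigliano, and Ruddy \cite{CMR}, and for $r=3,4$ by Manivel, who left the case $r\geq5$ as a question \cite[Theorem 2 and \S7]{Man}. We extend \eqref{eq:EFSS} to a setting that contains both the diagonal and the general models.

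\medskip
Fix a finite set $E$ and positive integers $\mathbf n=(n_e)_{e\in E}$ with sum $n$. A \textbf{block diagonal model} is a linear subspace
\[
\cL\subseteq W:=\bigoplus_{e\in E}\bS^{n_e}\subseteq\bS^n .
\]
We write $\Sigma_e$ for the blocks of $\Sigma\in W$, and $\cL^\perp\subseteq W$ for the annihilator of $\cL$ under the trace pairing. The \textbf{polymatroid} $P$ of $\cL$ assigns to $F\subseteq E$ the dimension $\rk(F)$ of the projection of $\cL$ to the blocks in $F$. It is unchanged under the action of $G:=\prod_e\GL(\bS^{n_e})$ on $W$. We say that $\cL$ is \textbf{loopless} if no block vanishes identically on $\cL$; a model that is not loopless contains no invertible matrix.

A \textbf{tangency} of $\cL$ is a pair $(\Sigma,Y)\in\cL\times\cL^\perp$ such that
\[
\Sigma Y=0,\qquad\text{and}\qquad \Sigma_e\neq0\neq Y_e\ \text{ for at least one } e\in E.
\]
We call $\cL$ \textbf{transversal} if it has no tangency. When all blocks have size one, every model is transversal.

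\medskip
Our formula involves one sequence of weights for each block size. Put $\br{x}:=x/(1+x)$ and $I_{n,0}:=1$. For $1\le k\le (n+1)/2$ put
\begin{equation}\label{eq:I}
I_{n,k}(h):=\frac1{k!}\,[x_1^n\cdots x_k^n]\ \prod_{a=1}^k(1+x_a)^{n+1}\br{2x_a}\br{x_a+h}^n\prod_{a<b}\frac{\br{x_a-x_b}\br{x_b-x_a}\br{x_a+x_b}}{\br{x_a+x_b+h}},
\end{equation}
where the coefficient is extracted in $\QQ(h)[[x_1,\dots,x_k]]$. We will see that $I_{n,k}$ is a polynomial in $z=\br h$. Define integers $a_{n,i}$ by
\begin{equation}\label{eq:A}
A_n(z)=\sum_{i\geq0}a_{n,i}(-z)^i:=\sum_{0\le k\le (n+1)/2}(-1)^kI_{n,k}.
\end{equation}
The first of these polynomials are
\begin{align*}
A_1&=1-2z,\qquad A_2=1-4z+6z^2-4z^3,\\
A_3&=1-6z+18z^2-34z^3+38z^4-24z^5+8z^6,\\
A_4&=1-8z+36z^2-112z^3+244z^4-384z^5+448z^6-380z^7+220z^8-80z^9+16z^{10}.
\end{align*}
For $\mathbf j\in\ZZ_{\geq0}^E$, choose $j_e$ general linear forms in the entries of $\Sigma_e$ for each $e$, and let $\rk(\mathbf j)$ be the rank of all these forms on $\cL$. By Rado's theorem \cite[\S11.2]{Oxl}, this number depends only on $P$:
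\[
\rk(\mathbf j)=\min_{F\subseteq E}\Big(\rk(F)+\sum_{e\notin F}j_e\Big).
\]
With $r=\dim\cL$, we define the \textbf{weighted characteristic polynomial}
\[
\chi_{P,\mathbf n}(t):=\sum_{\mathbf j\in\ZZ_{\ge0}^E}t^{\,r-\rk(\mathbf j)}\prod_{e\in E}(-\tfrac12)^{j_e}a_{n_e,j_e}.
\]

\begin{thm}\label{thm:main}
Let $\cL\subseteq W$ be a loopless block diagonal model of dimension $r$ with polymatroid $P$. Then
\[
\rmld(\cL)\leq(-2)^r\chi_{P,\mathbf n}(\tfrac12),
\]
with equality if and only if $\cL$ is transversal. Moreover, $g\cL$ is transversal for general $g\in G$.
\end{thm}

When all $n_e=1$, the definition of $\chi_{P,\mathbf n}$ is Whitney's expansion of $\chi_M$, and the theorem becomes \eqref{eq:EFSS}. At the other extreme, taking a single block leads to the conjecture of Sturmfels, Timme, and Zwiernik in every dimension.

\begin{cor}\label{cor:general}
For $1\le r\le\binom{n+1}2$ we have
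\begin{equation}\label{eq:delta}
\delta(n,r)=\sum_{i=0}^{r-1}(-1)^{r-1-i}(2^{r-i}-1)\,a_{n,i}.
\end{equation}
For fixed $r$, this is a polynomial in $n$ of degree exactly $r-1$ on the whole range $\binom{n+1}2\geq r$. An $r$-dimensional subspace $\cL\subseteq\bS^n$ satisfies $\rmld(\cL)<\delta(n,r)$ if and only if $\Sigma Y=0$ for some nonzero $\Sigma\in\cL$ and nonzero $Y\in\cL^\perp$.
\end{cor}

The first case not covered by \cite{Man} is
\begin{equation}\label{eq:five}
\delta(n,5)=\tfrac{23}{6}n^4-\tfrac{83}{3}n^3+\tfrac{427}{6}n^2-\tfrac{232}{3}n+31 .
\end{equation}
Its values $3,71,361,1121$ at $n=3,4,5,6$ agree with the numerical results in \cite[Table 1]{STZ}. So do the values $\delta(4,r)=1,5,19,45,71,81,63,29,7,1$ obtained from $A_4$.

\medskip
The last remark of \cite{EFSS} notes that \eqref{eq:EFSS} is odd when it is nonzero, and that the computed values of $\delta(n,r)$ are odd as well. This holds for every model that is statistically meaningful, whether or not it is transversal.

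\begin{thm}\label{thm:odd}
If $\cL\subseteq\bS^n$ is spanned by real matrices and contains a real positive definite matrix, then $\rmld(\cL)$ is odd. In particular, all the numbers $\delta(n,r)$ are odd.
\end{thm}

\begin{rem}
We build on several ideas from earlier work. The description of Gaussian ML degrees by Euler characteristics and logarithmic Chern classes is due to Di Rocco, Gustafsson, and Schaffler \cite{DGS}, following \cite{CHKS}. Complete quadrics were applied to ML degrees in \cite{MMW,MMMSV,Man}. For a single block, the locus of non-transversal spaces appears in the study of the non-reciprocal ML degree by Jiang, Kohn, and Winter \cite{JKW}. Our proof of polynomiality uses the principle that classes of symmetric degeneracy loci are stable symmetric functions; see \cite{Pra,PR,Rim}.
\end{rem}

\noindent\textbf{Outline.}
Section~\ref{sec:euler} expresses $\rmld$ as an Euler characteristic and proves a deletion-contraction relation for blocks of size one. Section~\ref{sec:block} identifies $A_n$ with a characteristic class coming from complete quadrics and shows that its coefficients are polynomial in $n$. Section~\ref{sec:glue} combines the classes of several blocks. In Section~\ref{sec:delcon} we obtain a deletion-contraction relation for blocks of any size, and we prove the results above.

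\subsection*{Notation}
We write $\eu$ for the topological Euler characteristic of complex varieties; it is additive and can be computed fiber by fiber. All our counts are constructible functions of their parameters, so general parameters may be chosen in any order. We often omit pullbacks from the notation. For $F\subseteq E$ put $\cL^F:=\{\Sigma\in\cL\mid\Sigma_e=0\text{ for }e\in F\}$. The \textbf{deletion} $\cL_{\setminus e}$ and the \textbf{contraction} $\cL_{/e}$ are the images of $\cL$ and of $\cL^{\{e\}}$ under forgetting the block $e$. When $E=\emptyset$ we set $\rmld(0)=1$.

\section{Critical points and Euler characteristics}\label{sec:euler}

Let $\cL\subseteq W$ have dimension $r$, and define
\[
\gamma(\cL):=\rmld(g\cL)\quad\text{for general } g\in G.
\]
Only the diagonal blocks of $S$ matter, so we take $S\in W$. A matrix $\Sigma\in U(\cL)$ with inverse $K$ is critical if and only if $Y:=KSK-K$ lies in $\cL^\perp$ \cite[Proposition 3.1]{STZ}. Hence the critical scheme for the pair $(g\cL,S)$ is the fiber over $(g,S)$ of the map
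\[
\mathcal I:=\{(g,\Sigma,Y)\mid g\in G,\ \Sigma\in U(g\cL),\ Y\in(g\cL)^\perp\}\longrightarrow G\times W,\qquad (g,\Sigma,Y)\mapsto(g,\Sigma+\Sigma Y\Sigma).
\]

\begin{lemma}\label{lem:semi}
\begin{enumerate}[label=(\alph*)]
\item For general $S$, all critical points on $U(\cL)$ are nondegenerate.
\item Nondegenerate critical points persist under small perturbations of $(g,S)$, and no pair $(g\cL,S)$ has more than $\gamma(\cL)$ of them. For general $g$ in one factor of $G$, we have $\rmld(\cL)\le\rmld(g\cL)\le\gamma(\cL)$.
\item If $\gamma(\cL)>0$, then the nondegenerate critical points are dense in $\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\mathcal I$ is isomorphic to an open subset of $G\times\cL\times\cL^\perp$, which is smooth and irreducible of the same dimension as $G\times W$. The nondegenerate critical points are the points where the map above is \'etale. Thus (a) is generic smoothness over $g=1$, (b) follows from the implicit function theorem, and (c) follows from irreducibility.
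\end{proof}

For any linear map $\iota\colon L\to W$, not necessarily injective, and for general $S$, put
\[
\Psi(\iota):=\eu\{v\in L\mid \iota(v)\text{ is invertible and }\tr(S\,\iota(v)^{-1})\neq1\}.
\]
This depends only on the image $\cL$ of $\iota$, and we also denote it by $\Psi(\cL)$. It equals $1$ if $E=\emptyset$.

We use MacPherson's transformation $c_*$ from constructible functions to homology classes \cite{Mac}. It commutes with proper pushforward, and the degree of $c_*(1_Z)$ is $\eu(Z)$. For a simple normal crossing (snc) divisor $D=\sum D_i$ on a smooth projective variety $X$, one has \cite{Alu}
\begin{equation}\label{eq:log}
c_*(1_{X\setminus D})=c(X,D):=c\big(T_X(-\log D)\big)=\frac{c(T_X)}{\prod_i(1+D_i)}.
\end{equation}

Suppose that $E\ne\emptyset$ and $U(\cL)\neq\emptyset$. A \textbf{resolution} of $\cL$ is a smooth projective compactification $X$ of $\PP U(\cL)$ with snc boundary $D$, on which $[\Sigma]$ and $[\Sigma^{-1}]$ extend to morphisms $\pi\colon X\to\PP\cL$ and $\pi'\colon X\to\PP\bS^n$. Resolutions exist by Hironaka's theorem. Let $h$ and $h'$ be the pullbacks of the hyperplane classes under $\pi$ and $\pi'$. The next statement is a case of the results of \cite{DGS,CHKS}; we include the short proof.

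\begin{prop}\label{prop:euler}
We have $\Psi(\cL)=(-1)^r\rmld(\cL)$ for every $\cL\subseteq W$. If $(X,D)$ is a resolution of $\cL$ and $H$ is the divisor on $X$ pulled back by $\pi'$ from $\{\tr(SK)=0\}$ for general $S$, then
\[
\Psi(\cL)=-\eu\big(\PP U(\cL)\setminus H\big)=-\int_X\frac{c(X,D)}{1+h'}.
\]
\end{prop}

\begin{proof}
The cases $E=\emptyset$ and $U(\cL)=\emptyset$ are immediate. Otherwise $\eu(U(\cL))=0$, because $\CC^*$ acts freely. The level set $f=1$ of $f:=\tr(SK)$ is isomorphic to $\PP U(\cL)\setminus H$, which gives the first displayed equality. The second is \eqref{eq:log}, as $D+H$ is snc by Bertini's theorem.

Differentiating along rays shows that $f=n$ at every critical point. Where $f\neq0$ we have $\ell_S=\log\varphi+n\log f-f$, with $\varphi:=\det(K)/f^n$ homogeneous of degree zero. So the critical scheme is the zero scheme of $d\log\varphi$ on $X\setminus(D\cup H)$. The function $\varphi$ has a pole along $H$. It vanishes along each component of $D$, since $\pi'(D)$ consists of singular matrices. Hence $d\log\varphi$ is a section of $\Omega^1_X(\log(D+H))$ with nonzero residues, and it has no zeros on $D\cup H$. Therefore $\rmld(\cL)$ is the top Chern number of this bundle, which is $(-1)^{r-1}\int_Xc(X,D+H)$.
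\end{proof}

The following relation needs no hypothesis on the blocks of $\iota$. For diagonal models it is the relation that was deduced from \eqref{eq:EFSS} in \cite[\S5]{EFSS}, where a geometric explanation of it is proposed as a problem.

\begin{lemma}\label{lem:scalar}
Let $\iota\colon L\to W$ be linear, let $x\in L^*$ be nonzero, and let $\iota\oplus x\colon L\to W\oplus\bS^1$ be obtained by adding $x$ as a block of size one. Then
\[
\Psi(\iota\oplus x)=\Psi(\iota)-2\,\Psi(\iota|_{\ker x}).
\]
\end{lemma}

\begin{proof}
Let $\mathbb M$ be the space of all block diagonal matrices with block sizes $\mathbf n$, symmetric or not, and put $d=\dim\mathbb M$. Define $q\colon\mathbb M\to L^*$ by $q(M)(v)=\tr(M^\top\iota(v)M)$, and let $Q=q^{-1}(0)$. We claim that, for a general linear form $\lambda$ on $\mathbb M$,
\begin{equation}\label{eq:quadrics}
\eu\big(Q\setminus\{\lambda=1\}\big)=(-1)^d\,\Psi(\iota).
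\end{equation}
Write $\lambda(M)=2\tr(R^\top M)$ with $R\in \mathbb M$ invertible, so that $S=-RR^\top$ is general in $W$. We compute the Euler characteristic of
\[
\{(v,M)\in L\times\mathbb M\mid q(M)(v)+\lambda(M)\neq1\}
\]
using its two projections. The fiber over $M\notin Q$ is the complement of an affine hyperplane and contributes zero. So the projection to $\mathbb M$ gives the left side of \eqref{eq:quadrics}.

Now fix $v$ and let $\Sigma=\iota(v)$. If $\Sigma$ is singular, there is an $M_0\in\mathbb M$ with $\Sigma M_0=0$ and $\lambda(M_0)\ne0$. The fiber over $v$ then meets each line of direction $M_0$ in a copy of $\CC^*$, and contributes zero. If $\Sigma$ is invertible, completing the square identifies the fiber with
\[
\{M\mid \tr(M^\top\Sigma M)\neq1-\tr(S\Sigma^{-1})\}.
\]
A level set of a nondegenerate quadratic form on $\CC^d$ is contractible at level zero, and homotopy equivalent to a $(d-1)$-sphere at other levels. So this fiber contributes $0$ if $\tr(S\Sigma^{-1})=1$, and $(-1)^d$ otherwise. This proves \eqref{eq:quadrics}.

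The cones attached in the same way to $\iota|_{\ker x}$ and $\iota\oplus x$ are
\[
Q'=q^{-1}(\CC x)\qquad\text{and}\qquad \widehat Q=\{(M,u)\in\mathbb M\times\CC\mid q(M)+u^2x=0\}.
\]
For any linear form $\lambda$ we have $\eu(\widehat Q\setminus\{\lambda=1\})=1-\eu(\PP\widehat Q\setminus\{\lambda=0\})$. On a projective variety, the Euler characteristic of the complement of a general member of a base point free linear system depends only on the class of the system. This follows from \eqref{eq:log} by stratifying, resolving, and applying Bertini's theorem. Since $x\neq0$, the linear forms in $M$ alone have no base point on $\PP\widehat Q$. So we may use such a form $\lambda$ in \eqref{eq:quadrics} for $\widehat Q$. The projection $\widehat Q\to Q'$ is bijective over $Q$ and two-to-one elsewhere, whence
\[
(-1)^{d+1}\Psi(\iota\oplus x)=2(-1)^d\Psi(\iota|_{\ker x})-(-1)^d\Psi(\iota).\qedhere
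\]
\end{proof}

For arbitrary $x_1,\dots,x_k\in L^*$ and $L_J:=\bigcap_{i\in J}\ker x_i$, induction on $k$ now gives
\begin{equation}\label{eq:whitney}
\Psi(\iota\oplus x_1\oplus\dots\oplus x_k)=\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}\,2^{\operatorname{codim}L_J}\,\Psi(\iota|_{L_J}),
\end{equation}
both sides being zero if some $x_i=0$. The case $E=\emptyset$ is \eqref{eq:EFSS}.

\section{The class of a single block}\label{sec:block}

In this section $V=\CC^n$ and $N=\binom{n+1}2$. We regard $\Sigma$ and $S$ as quadratic forms on $V$, and $K$ as an element of $\Sym^2V$. Fix a general $S$. For a subspace $R\subseteq V$, let $O_k(R)$ be the variety of $k$-planes in $R\oplus\CC$ that are isotropic for $S\oplus1$.

\begin{lemma}\label{lem:count}
Let $m=\dim R$. The sum $\sum_k(-1)^k\eu(O_k(R))$ equals $(-1)^{\binom{m+1}2}$ if $S|_R$ is nondegenerate, and it is zero otherwise.
\end{lemma}

\begin{proof}
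Decompose $R\oplus\CC$ orthogonally into $s$ hyperbolic planes, a radical of dimension $a$, and at most one anisotropic line. A torus of rank $s+a$ preserves the form and acts with distinct weights on an adapted basis. Counting its fixed points, which are the isotropic coordinate subspaces, gives
\[
\sum_kt^k\eu(O_k(R))=(1+2t)^s(1+t)^a.
\]
If $a=0$, then $s=\lfloor\frac{m+1}2\rfloor$, which has the same parity as $\binom{m+1}2$.
\end{proof}

The orthogonal Grassmannian $O_k:=O_k(V)$ is smooth, and it is nonempty exactly when $k\le (n+1)/2$. An isotropic subspace of $V\oplus\CC$ projects injectively to $V$. So the tautological bundle $\cT$ of $O_k$ is a subbundle of $V$, and we have a morphism $O_k\to\Gr(k,V)$. Put
\[
\cN:=\Sym^2V^*\big/\Sym^2(V/\cT)^*.
\]
A form $\Sigma$ maps to zero in $\cN$ exactly when $\cT\subseteq\ker\Sigma$. In K-theory,
\begin{equation}\label{eq:N}
\cN=V^*\otimes\cT^*-\textstyle\bigwedge^2\cT^*=\Sym^2\cT^*+\cT^*\otimes(V/\cT)^*.
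\end{equation}
Write $\cN(h)$ for the twist of $\cN$ by a line bundle with first Chern class $h$.

\begin{lemma}\label{lem:OG}
We have
\begin{equation}\label{eq:OG}
I_{n,k}(h)=\int_{O_k}c(T_{O_k})\,\frac{c_{\mathrm{top}}(\cN(h))}{c(\cN(h))}.
\end{equation}
This is a polynomial in $z=\br h$ with integer coefficients and of degree at most $N$. Its value at $z=1$ is $\eu(O_k)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the Chern roots of $\cT^*$. On $\Gr=\Gr(k,n+1)$ one has the standard formulas
\[
c(T_{\Gr})=\frac{\prod_a(1+x_a)^{n+1}}{\prod_{a\neq b}(1+x_a-x_b)},\qquad \int_{\Gr}F(x)=\frac1{k!}[x_1^n\cdots x_k^n]\,F(x)\prod_{a\neq b}(x_a-x_b).
\]
The subvariety $O_k$ is the zero locus of a transversal section of $\Sym^2\cT^*$, which contributes the factor $\prod_{a\le b}\br{x_a+x_b}$. Together with the first expression in \eqref{eq:N}, this turns \eqref{eq:OG} into \eqref{eq:I}.

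The fraction in \eqref{eq:OG} is the product, over the Chern roots $y$ of $\cN$, of
\[
\br{y+h}=1-\frac{1-z}{1+(1-z)y}.
\]
This series equals $1$ at $z=1$, and its coefficient of $y^i$ is an integer polynomial in $z$ of degree $i+1$. So the integral has degree at most $\operatorname{rank}\cN+\dim O_k=k(2n+1-2k)\le N$.
\end{proof}

We need the following standard facts about the variety $X$ of \textbf{complete quadrics}; see \cite{DP83} and \cite[\S2]{Man}. It is a $\GL(V)$-equivariant resolution of $\bS^n$. Its boundary $D=D_1+\dots+D_{n-1}$ has class $h+h'$, and its strata are orbits. The map $(\pi,\pi')$ identifies the open stratum $D_m^\circ$ of $D_m$ with the set of pairs $([\Sigma],[K])$ such that $\Sigma$ has corank $m$ and $K\in\Sym^2(\ker\Sigma)$ is nondegenerate.

\begin{prop}\label{prop:class}
For the variety of complete quadrics,
\begin{equation}\label{eq:class}
\pi_*\Big(c(X,D)\,\frac{1-h}{1+h'}\Big)=A_n(\br h)\,c(T_{\PP\bS^n}).
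\end{equation}
Moreover $A_n(\frac12)=0$.
\end{prop}

\begin{proof}
Let $H$ be as in Proposition~\ref{prop:euler}. Applying \eqref{eq:log} to $D-D_m+H$ and to $D+H$ and subtracting, we get
\[
c_*(1_{D_m^\circ\setminus H})=c(X,D)\,\frac{D_m}{1+h'}.
\]
Since $1-h=(1+h')-D$, the left side of \eqref{eq:class} equals $c_*(\alpha)$, where
\[
\alpha:=1_{\PP U(\bS^n)}-\sum_m\pi_*1_{D_m^\circ\setminus H}.
\]
We evaluate $\alpha$ at a point $[\Sigma]$ whose kernel $R$ has dimension $m$. If $m=0$ the value is $1$. If $m\geq1$ it is
\[
-\eu\{K\in\Sym^2R\mid K\text{ is nondegenerate and }\tr(SK)=1\}.
\]
Suppose that $S|_R$ is degenerate, and extend a vector of its radical to a basis of $R$. Scaling that one vector gives an action of $\CC^*$ on the set above. It has no fixed points, because $\det K$ has nonzero weight. So the value is $0$. Suppose instead that $S|_R$ is nondegenerate. All nondegenerate forms are congruent and $\rmld(\bS^m)=1$, so Proposition~\ref{prop:euler} shows that the value is $\Psi(\bS^m)=(-1)^{\binom{m+1}2}$.

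By Lemma~\ref{lem:count}, it follows that $\alpha$ is the pushforward to $\PP\bS^n$ of $\sum_k(-1)^k1_{\Gamma_k}$, where
\[
\Gamma_k:=\{([\Sigma],\Lambda)\in\PP\bS^n\times O_k\mid\Lambda\subseteq\ker\Sigma\oplus\CC\}.
\]
Each $\Gamma_k$ is a projective subbundle over $O_k$, cut out transversally by a section of $\cN(h)$. Therefore
\[
c_*(1_{\Gamma_k})=c(T_{\PP\bS^n})\,c(T_{O_k})\,\frac{c_{\mathrm{top}}(\cN(h))}{c(\cN(h))},
\]
and Lemma~\ref{lem:OG} gives \eqref{eq:class}.

Finally, represent $\pi_*(c(X,D)/(1+h'))$ by a polynomial $\sigma(h)$ of degree less than $N$. Its coefficient of $h^{N-1}$ is $(-1)^{N-1}$ by Proposition~\ref{prop:euler}. The polynomials $(1-h)\sigma(h)$ and $(1+h)^NA_n(\br h)$ have degree at most $N$, and they agree modulo $h^N$ by \eqref{eq:class}. Their coefficients of $h^N$ are $(-1)^N$ and $A_n(1)$, which are equal by Lemmas~\ref{lem:count} and~\ref{lem:OG}. So the two polynomials coincide, and setting $h=1$ gives $A_n(\frac12)=0$.
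\end{proof}

We also need the analogue of \eqref{eq:class} for the space $\CC^k\subseteq\bS^k$ of diagonal matrices. It is resolved by the permutohedral variety, whose logarithmic tangent bundle is trivial. The standard Cremona transformation has projective degrees $\binom{k-1}i$, so $\pi_*(1/(1+h'))=(1-h)^{k-1}$. Thus, in this case,
\begin{equation}\label{eq:diagclass}
\pi_*\Big(c(X,D)\,\frac{1-h}{1+h'}\Big)=(1-h)^k=(1-2\br h)^k\,c(T_{\PP^{k-1}}).
\end{equation}

\begin{prop}\label{prop:poly}
For each $i\geq0$, the numbers $a_{n,i}$ for $n\geq1$ are the values of a polynomial in $n$ of degree at most $i$. If $i>0$, this polynomial vanishes at $n=0$.
\end{prop}

\begin{proof}
Fix $k\geq1$, and set $I_{n,k}=0$ when $O_k$ is empty. We show that $[h^i]I_{n,k}$ is a polynomial in $n\geq0$ of degree at most $i$, which is zero if $i<\binom{k+1}2$. The proposition follows by summing over $k$ and substituting $h=z/(1-z)$.

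Suppose that $n\geq k$. Consider the bundle of lines $[\lambda:\tau]$ in $\cT^*\oplus\cO$ over $\Gr(k,V)$, and the section $\lambda^2+\tau^2S|_{\cT}$ of $\Sym^2\cT^*\otimes\cO(2)$ on it. This section has no zeros where $\tau=0$. The chart $\tau=1$ is the open subset of $\Gr(k,V\oplus\CC)$ formed by graphs of linear forms, and there the section cuts out $O_k$ transversally. The construction depends only on the bundle $\cT$. Hence the pushforward of $c(T_{O_k})$ to $\Gr(k,V)$ is $c(T_{\Gr(k,V)})$ times a symmetric power series in $x_1,\dots,x_k$ that does not depend on $n$. By \eqref{eq:N} and \eqref{eq:OG},
\[
I_{n,k}=\int_{\Gr(k,V)}c_{\mathrm{top}}(\cN(h))\ \Theta_k(x,h)\prod_{a=1}^k\Big(1+\frac h{1+x_a}\Big)^{-n}
\]
for a power series $\Theta_k$ that is symmetric in $x$ and independent of $n$. This formula also holds for $0\le n<k$, where both sides are zero.

Put $y_a=x_a+h/2$. The factor following $c_{\mathrm{top}}(\cN(h))$ expands as a sum of terms $p(n)\,h^sF(y)$, with finitely many in each total degree. Here $F$ is a homogeneous symmetric polynomial independent of $n$, and $p$ is a polynomial of degree at most $s$. By torus localization and the second expression in \eqref{eq:N}, the integral of $c_{\mathrm{top}}(\cN(h))F(y)$ is the value at $t_1=\dots=t_n=h/2$ of
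\[
G_n(t_1,\dots,t_n):=\sum_{\substack{J\subseteq\{1,\dots,n\}\\|J|=k}}F(t_J)\prod_{\substack{a,b\in J\\a\le b}}(t_a+t_b)\prod_{\substack{a\in J\\ b\notin J}}\frac{t_a+t_b}{t_a-t_b}.
\]
This is a homogeneous symmetric polynomial of degree $d=\deg F+\binom{k+1}2$. (It is the symmetrization that defines Schur $Q$-functions; compare \cite{Pra}.) Inspecting the terms shows that $G_{n+1}(t_1,\dots,t_n,0)=G_n(t_1,\dots,t_n)$ for all $n\geq0$. So the $G_n$ come from a single symmetric function of degree $d$, which is a polynomial in the power sums. The $j$-th power sum specializes to $n(h/2)^j$. Hence $G_n(h/2,\dots,h/2)$ is $h^d$ times a polynomial in $n$ of degree at most $d$. Each term therefore contributes $h^{s+d}$ times a polynomial of degree at most $s+d$, as required.
\end{proof}

\section{Gluing blocks}\label{sec:glue}

Split $E=E_0\sqcup E_1$ with $E_1\neq\emptyset$. We impose nothing on the blocks in $E_0$. For $e\in E_1$, let $W_e$ be either $\bS^{n_e}$ or its subspace of diagonal matrices, and assume that the block $e$ of $\cL$ lies in $W_e$. Let $(X_e,D_e)$ be the resolution of $W_e$ from Section~\ref{sec:block}, with its map $\pi_e\colon X_e\to\PP W_e$. Put $A_{W_e}=A_{n_e}$ in the first case and $A_{W_e}=(1-2z)^{n_e}$ in the second.

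Let $Z^\circ\subseteq\PP\cL$ be the open set where $\Sigma_e$ is invertible for $e\in E_0$ and nonzero for $e\in E_1$, and assume that $Z^\circ\neq\emptyset$. A \textbf{base} for $\cL$ is a smooth projective compactification $Z$ of $Z^\circ$, with snc boundary $\partial Z$ and a morphism $Z\to\PP\cL$ extending the inclusion, such that any local nowhere vanishing lift $\Sigma$ of this morphism satisfies:
\begin{enumerate}[label=(\roman*)]
\item for $e\in E_1$, the entries of $\Sigma_e$ generate an invertible ideal $\cO(-B_e)$;
\item the sheaves $\cO(B_e)$ for $e\in E_1$, together with the entries of $\Sigma_e^{-1}$ for $e\in E_0$, generate an invertible fractional ideal $\cO(B)$.
\end{enumerate}
Bases exist by Hironaka's theorem. The divisors $0\le B_e\le B$ are supported on $\partial Z$. Note that these data depend on a block $e\in E_1$ only through its kernel $\cL^{\{e\}}$.

By (i), the point $[\Sigma_e]$ defines a morphism $\phi_e\colon Z\to\PP W_e$, which pulls the hyperplane class back to $h_e:=h-B_e$. We call the base \textbf{good} if the maps
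\[
(\phi_e)\colon Z\to\prod_{e\in E_1}\PP W_e\qquad\text{and}\qquad\prod\pi_e\colon\prod_{e\in E_1}X_e\to\prod_{e\in E_1}\PP W_e
\]
are transversal on every pair of strata of the two snc stratifications, including the open strata. By Kleiman's theorem \cite{Kle}, any base for $\cL$ is a good base for $g\cL$ when $g\in\prod_{e\in E_1}\GL(W_e)$ is general.

\begin{prop}\label{prop:glue}
If $Z$ is a good base for $\cL$, then
\[
\Psi(\cL)=-\int_Z\frac{c(Z,\partial Z)}{1+B-h}\prod_{e\in E_1}A_{W_e}(\br{h_e}).
\]
\end{prop}

\begin{proof}
In this proof $e$ ranges over $E_1$. Let $\widetilde Z\subseteq Z\times\prod X_e$ be the fiber product of the two maps above. It is nonempty because the $\pi_e$ are surjective. By transversality it is smooth of dimension $r-1$, and the components of $\partial Z$ and of the $D_e$ cut out on it an snc divisor $\partial\widetilde Z$ with complement $\PP U(\cL)$. Its normal bundle is $\bigoplus T_{\PP W_e}$, so
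\begin{equation}\label{eq:fiber}
c(\widetilde Z,\partial\widetilde Z)=c(Z,\partial Z)\prod_e\frac{c(X_e,D_e)}{c(T_{\PP W_e})}.
\end{equation}

On $X_e$, let $\sigma_e$ and $\kappa_e$ be local nowhere vanishing lifts of $[\Sigma_e]$ and $[\Sigma_e^{-1}]$. Then $\sigma_e\kappa_e$ is a scalar matrix $p_eI$. The function $p_e$ defines an effective divisor $C_e$, supported on $D_e$ and of class $h_e+h_e'$. Let $b_e$ and $b$ be local equations of $B_e$ and $B$. Up to units, on $\widetilde Z$ we have $\Sigma_e=b_e\sigma_e$ and $\Sigma_e^{-1}=\kappa_e/(b_ep_e)$. So the entries of $\Sigma^{-1}$ generate the fractional ideal
\[
\mathcal J=\cO(B)+\sum_e\cO(B_e+C_e).
\]
This ideal is monomial with respect to $\partial\widetilde Z$. It therefore becomes invertible after a sequence $\mu\colon X\to\widetilde Z$ of blowups along intersections of boundary components \cite{Gow}. Such blowups preserve the logarithmic tangent bundle under pullback. Thus $X$, with its boundary $D$, is a resolution of $\cL$ satisfying $c(X,D)=\mu^*c(\widetilde Z,\partial\widetilde Z)$ and $\cO(h')=\mathcal J\cO_X(-h)$. We claim that
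\begin{equation}\label{eq:segre}
\mu_*\frac1{1+h'}=\frac1{1+B-h}\prod_e\frac{1-h_e}{1+h_e'}.
\end{equation}

Consider the vector bundle $\mathcal E=\cO(B-h)\oplus\bigoplus_e\cO(B_e+C_e-h)$ on $\widetilde Z$. Its Chern roots are $B-h$ and the $h_e'$. Let $\PP(\mathcal E)$ be its bundle of rank one quotients, with hyperplane class $\xi$. The surjection $\mathcal E\to\mathcal J(-h)$ induces a map $X\to\PP(\mathcal E)$ that pulls $\xi$ back to $h'$. The line bundle $\cO(-h_e)=\cO(B_e-h)$ is a subsheaf of both the first summand and the summand indexed by $e$. The difference of these two inclusions gives a section of $\cO(\xi+h_e)$ that vanishes on the image of $X$. In local fiber coordinates $[y_0:(y_e)]$, the common zero scheme $\Gamma$ of these sections is given by
\[
(b/b_e)\,y_0=p_e\,y_e\qquad(e\in E_1).
\]
Every component of $\Gamma$ has dimension at least $r-1$. The map $\Gamma\to\widetilde Z$ is an isomorphism where no $p_e$ vanishes. Consider the locus where $p_e$ vanishes exactly for $e$ in a nonempty set $J$. Away from $\partial Z$, it has codimension at least $|J|$; there $y_0=0$, so the fibers have dimension $|J|-1$. Over $\partial Z$, it has codimension at least $|J|+1$, and the fibers have dimension at most $|J|$. In both cases the preimage in $\Gamma$ has dimension at most $r-2$.

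Hence $\Gamma$ is irreducible and generically reduced, $X$ maps birationally onto it, and $[\Gamma]=\prod_e(\xi+h_e)$. So the left side of \eqref{eq:segre} is the pushforward of $\prod_e(\xi+h_e)/(1+\xi)$ from $\PP(\mathcal E)$. This class differs from $\prod_e(h_e-1)/(1+\xi)$ by a polynomial in $\xi$ of degree less than $|E_1|$, which pushes forward to zero. Since $1/(1+\xi)$ pushes forward to $(-1)^{|E_1|}/c(\mathcal E)$, we obtain \eqref{eq:segre}.

Proposition~\ref{prop:euler}, \eqref{eq:fiber}, and \eqref{eq:segre} now give
\[
\Psi(\cL)=-\int_{\widetilde Z}\frac{c(Z,\partial Z)}{1+B-h}\prod_e\frac{c(X_e,D_e)\,(1-h_e)}{c(T_{\PP W_e})\,(1+h'_e)}.
\]
Pushforward commutes with pullback in a transversal fiber square. Pushing forward to $Z$ with \eqref{eq:class} and \eqref{eq:diagclass} completes the proof.
\end{proof}

\begin{cor}\label{cor:if}
If $\cL\subseteq W$ is loopless and transversal, then $\rmld(\cL)=\gamma(\cL)$.
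\end{cor}

\begin{proof}
We may assume $E\neq\emptyset$. Take $E_1=E$ and $W_e=\bS^{n_e}$. It suffices to find a good base for $\cL$. Indeed, it is then also a good base for $g\cL$ with $g$ general, and the integral in Proposition~\ref{prop:glue} is the same for both.

Call $F\subseteq E$ a flat if no block outside $F$ vanishes identically on $\cL^F$. Let $Z$ be the maximal wonderful model \cite{DP95}, obtained from $\PP\cL$ by blowing up the strict transforms of the $\PP\cL^F$, for the flats $F\ne\emptyset,E$, in order of increasing dimension. Its boundary is an snc divisor $\sum_F Z_F$, and $B_e=\sum_{F\ni e}Z_F$. Its strata correspond to chains of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=E$. The stratum of such a chain is the product over $i$ of the open subsets of $\PP(\cL^{F_{i-1}}/\cL^{F_i})$ where all blocks in $F_i\setminus F_{i-1}$ are nonzero. For $e\in F_i\setminus F_{i-1}$, the map $\phi_e$ on this stratum is the projection of the $i$-th factor to the block $e$. Near the stratum we have $B_e=\partial Z$ for $e\in F_1$, so $Z$ is a base with $B=\partial Z$.

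Each stratum of $X_e$ is an orbit, and so maps submersively onto a locus of matrices of fixed rank. The conormal space of that locus at $\Sigma_e$ is $\{Y_e\mid\Sigma_eY_e=0\}$. Suppose that $Z$ is not good. Then, for some chain and some $i$, there are $\Sigma\in\cL^{F_{i-1}}$ and a nonzero tuple $(Y_e)_{e\in F_i\setminus F_{i-1}}$ with the following properties: $\Sigma_e\neq0$ and $\Sigma_eY_e=0$ for all $e\in F_i\setminus F_{i-1}$, and the linear form defined by the tuple vanishes on $\cL^{F_{i-1}}$. By the last property, we can add blocks indexed by $F_{i-1}$ to obtain an element $Y\in\cL^\perp$ supported on $F_i$. Then $(\Sigma,Y)$ is a tangency, a contradiction.
\end{proof}

\section{Deletion-contraction}\label{sec:delcon}

Fix $e\in E$ and put $\rho=\rk(\{e\})$. For $i\geq0$, let $\cL_i$ be the model obtained from $\cL$ by imposing $i$ general linear conditions on $\Sigma_e$ and then forgetting the block $e$. Thus $\cL_0=\cL_{\setminus e}$, and $\cL_i=\cL_{/e}$ for $i\geq\rho$.

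\begin{prop}\label{prop:delcon}
For any $\cL\subseteq W$ and general $g\in\GL(\bS^{n_e})$,
\[
\Psi(g\cL)=\sum_{i\geq0}(-\tfrac12)^i a_{n_e,i}\ 2^{\min(i,\rho)}\,\Psi(\cL_i).
\]
\end{prop}

\begin{proof}
If $\rho=0$, both sides vanish because $A_{n_e}(\frac12)=0$. If $\cL_{\setminus e}$ contains no invertible matrix, then every term vanishes. Otherwise choose a base $Z$ for $E_1=\{e\}$, and define two linear functionals on the ideal $(1-2z)\QQ[z]$ by
\[
\Phi(F)=-\int_Z\frac{c(Z,\partial Z)}{1+B-h}\,F(\br{h_e}),\qquad
\Phi'(F)=\sum_{i\geq0}2^{\min(i,\rho)-i}\,\Psi(\cL_i)\,[z^i]F .
\]
The polynomial $A_{n_e}$ lies in this ideal. By Proposition~\ref{prop:glue}, we must show that $\Phi(A_{n_e})=\Phi'(A_{n_e})$.

Both functionals vanish on $z^\rho(1-2z)\QQ[z]$. For $\Phi$, this is because $h_e^\rho=0$. For $\Phi'$, the value on such an $F$ is $2^\rho\Psi(\cL_{/e})F(\frac12)=0$.

Next let $k\geq\rho$, and replace the block $\Sigma_e$ by the diagonal matrix whose entries are $k$ general linear forms in $\Sigma_e$. This does not change the kernel of the block, so $Z$ is a good base for the new model. By Proposition~\ref{prop:glue}, its invariant $\Psi$ equals $\Phi((1-2z)^k)$. By \eqref{eq:whitney}, the same invariant equals
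\[
\sum_i(-1)^i\binom ki2^{\min(i,\rho)}\Psi(\cL_i)=\Phi'((1-2z)^k).
\]
So $\Phi=\Phi'$ on $(1-2z)^\rho\QQ[z]$. This ideal and $z^\rho(1-2z)\QQ[z]$ together span $(1-2z)\QQ[z]$, hence $\Phi=\Phi'$.
\end{proof}

\begin{cor}\label{cor:generic}
For any $\cL\subseteq W$ we have $\gamma(\cL)=(-2)^r\chi_{P,\mathbf n}(\frac12)$. In particular, \eqref{eq:delta} holds.
\end{cor}

\begin{proof}
We must show that $\Psi(g\cL)=\sum_{\mathbf j}2^{\rk(\mathbf j)}\prod_e(-\frac12)^{j_e}a_{n_e,j_e}$ for general $g\in G$. This is clear for $E=\emptyset$. Otherwise, apply Proposition~\ref{prop:delcon} to a general translate of $\cL$ by the factors of $G$ other than $e$, and use induction on $|E|$. The exponents match, since $\rk(\mathbf j)$ is $\min(j_e,\rho)$ plus the rank of the remaining forms on $\cL_{j_e}$.

For a single block, subtracting $2^rA_n(\frac12)=0$ from this formula gives
\[
(-1)^r\delta(n,r)=\sum_{i<r}(-\tfrac12)^ia_{n,i}\,(2^i-2^r),
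\]
which is \eqref{eq:delta}.
\end{proof}

It remains to show that a tangency forces the \textbf{defect} $\Delta(\cL):=\gamma(\cL)-\rmld(\cL)\geq0$ to be positive. We first compare $\cL$ with its deletions and contractions.

\begin{lemma}\label{lem:monotone}
If $\cL$ is loopless, then $\gamma(\cL)>0$, and $\Delta(\cL)\geq\max\{\Delta(\cL_{\setminus e}),\Delta(\cL_{/e})\}$ for each $e\in E$.
\end{lemma}

\begin{proof}
Let $N=\binom{n_e+1}2$. Write $\delta_m=\delta(n_e,m)$ for $1\le m\le N$, and $\delta_m=0$ for $m\le0$. We have $\delta_m>0$ for $1\le m\le N$ by Lemma~\ref{lem:semi}(b): on a real subspace containing $I$, the point $\Sigma=I$ is critical for $S=I$ and has negative definite Hessian. Formula \eqref{eq:delta} says that
\[
A_{n_e}(z)\equiv(1-z)(1-2z)\sum_{m=1}^N\delta_m(-z)^{m-1}\pmod{z^N}.
\]
So $a_{n_e,i}=\delta_{i+1}+3\delta_i+2\delta_{i-1}$ for $i<N$.

Let $\kappa=r-\dim\cL_{\setminus e}$, so that $0\le\kappa\le\rho$ and $1\le\rho\le N$. Then $\cL_i=\cL_{\setminus e}$ for $i\le\kappa$, and $\dim\cL_i=r-i$ for $\kappa\le i\le\rho$. In Proposition~\ref{prop:delcon}, collect the terms with $i\le\kappa$, and collect the terms with $i\geq\rho$ using $A_{n_e}(\frac12)=0$. The sums telescope, and for general $g\in\GL(\bS^{n_e})$ we get
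\[
\rmld(g\cL)=\sum_{i=\kappa}^\rho w_i\rmld(\cL_i).
\]
Here $w_\rho=\delta_\rho$ if $\kappa=\rho$, while if $\kappa<\rho$ then
\[
w_\kappa=\delta_{\kappa+1}+2\delta_\kappa,\qquad w_i=\delta_{i+1}+3\delta_i+2\delta_{i-1}\quad(\kappa<i<\rho),\qquad w_\rho=2\delta_\rho+2\delta_{\rho-1}.
\]
All $w_i$ are positive integers. Applying this relation to a general translate of $\cL$ gives $\gamma(\cL)=\sum w_i\gamma(\cL_i)$. As $\cL_{\setminus e}$ is loopless, $\gamma(\cL)>0$ follows by induction on $|E|$. Finally, Lemma~\ref{lem:semi}(b) gives
\[
\Delta(\cL)\geq\gamma(\cL)-\rmld(g\cL)=\sum_{i=\kappa}^\rho w_i\,\Delta(\cL_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:escape}
Suppose that $\cL$ is loopless and not transversal, and that every tangency $(\Sigma,Y)$ satisfies $\Sigma_e\neq0\neq Y_e$ for all $e\in E$. Then $\Delta(\cL)>0$.
\end{lemma}

\begin{proof}
A block diagonal congruence takes a general $S\in W$ to $I$, and it preserves the hypotheses and the defect. So we may assume that $(\cL,I)$ has $\rmld(\cL)$ nondegenerate critical points. Fix a tangency $(\Sigma^0,Y^0)$. We will perturb $(\cL,I)$ so as to create one more critical point, close to $[\Sigma^0]$ in $\PP W$.

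\emph{Step 1.} Let $\mathcal Z\subseteq W\times W$ be the set of pairs
\[
\big(\Sigma,\ c\,(nK^2-\tr(K)K)\big),\qquad \Sigma\in U(W),\quad K=\Sigma^{-1},\quad \tr (K)\neq0,\quad c\in\CC^*.
\]
We claim that $(\Sigma^0,Y^0)$ lies in the closure of $\mathcal Z$. The pairs $(\Sigma,Y)$ with $\Sigma Y=0$ and with the same block ranks of $\Sigma$ as $\Sigma^0$ form an irreducible variety, so it suffices to treat a general such pair. The standard quadratic form is then nondegenerate on $\ker\Sigma$. After a block diagonal orthogonal change of basis, which preserves $\mathcal Z$, we can write $\Sigma=\Sigma'\oplus0$ and $Y=0\oplus Y'$. Here $\Sigma'$ is invertible, and $Y'$ lies in a space $W'$ of all block diagonal symmetric matrices of some total size $m$, with $0<m<n$.

For general $K'\in W'$, take the matrix $\Sigma'\oplus tK'^{-1}$ and $c=t^2$. As $t\to0$, the corresponding point of $\mathcal Z$ tends to
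\[
\big(\Sigma'\oplus0,\ 0\oplus(nK'^2-\tr(K')K')\big).
\]
The map $K'\mapsto nK'^2-\tr(K')K'$ on $W'$ is dominant. Indeed, its differential at $I$ is $M\mapsto(2n-m)M-\tr(M)I$, whose eigenvalues lie in $\{2n-m,2n-2m\}$. The claim follows.

\emph{Step 2.} Put $\tau(\Sigma,Y)=(\tr(\Sigma_eY_e))_{e\in E}$. This map sends both $\mathcal Z$ and $\cL\times\cL^\perp$ into the hyperplane $\CC^E_0$ of vectors with sum zero. We claim that $\tau\colon\cL\times\cL^\perp\to\CC_0^E$ is a submersion at $(\Sigma^0,Y^0)$. If not, then $\sum\eta_e\,d\tau_e=0$ at this point for some nonconstant $\eta\in\CC^E$, and hence $(\eta_eY^0_e)_e\in\cL^\perp$. Subtracting a suitable multiple of $Y^0$ gives a tangency $(\Sigma^0,Y)$ in which some block of $Y$ is zero. This contradicts the hypothesis.

\emph{Step 3.} Take $(\widetilde\Sigma,\widetilde Y)\in\mathcal Z$ close to $(\Sigma^0,Y^0)$. By Step 2, there is a pair $(\Sigma,Y)\in\cL\times\cL^\perp$ close to $(\Sigma^0,Y^0)$ with the same value of $\tau$. Regard $Y_e$ and $\widetilde Y_e$ as linear forms on $\bS^{n_e}$. As $\Sigma_e^0\neq0$, some $g_e'\in\GL(\bS^{n_e})$ close to the identity sends $\Sigma_e$ to $\widetilde\Sigma_e$. The linear form $\epsilon_e=Y_e\circ g_e'^{-1}-\widetilde Y_e$ is small, and it vanishes on $\widetilde\Sigma_e$ because the values of $\tau$ agree. As $Y_e^0\neq0$, we can fix $v_e$ with $Y^0_e(v_e)\neq0$. Then
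\[
g_e:=\Big(1+\frac{v_e\otimes\epsilon_e}{\widetilde Y_e(v_e)}\Big)\circ g_e'
\]
is close to the identity and satisfies $g_e\Sigma_e=\widetilde\Sigma_e$ and $\widetilde Y_e\circ g_e=Y_e$.

For $g=(g_e)$ we thus have $\widetilde\Sigma\in g\cL$ and $\widetilde Y\in(g\cL)^\perp$. By the definition of $\mathcal Z$, the matrix $\frac1n\tr(\widetilde\Sigma^{-1})\,\widetilde\Sigma$ is a critical point for $(g\cL,I)$. Since $\gamma(\cL)>0$, Lemma~\ref{lem:semi}(c) lets us make it nondegenerate by an arbitrarily small perturbation in $\mathcal I$. We obtain pairs $(g,S)$ arbitrarily close to $(1,I)$ with a nondegenerate critical point arbitrarily close to $[\Sigma^0]$ in $\PP W$. The $\rmld(\cL)$ critical points of $(\cL,I)$ persist, and they differ from the new one because $\Sigma^0$ is singular. By Lemma~\ref{lem:semi}(b), $\gamma(\cL)\geq\rmld(\cL)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
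The inequality follows from Lemma~\ref{lem:semi}(b) and Corollary~\ref{cor:generic}. Transversal models attain it by Corollary~\ref{cor:if}. Conversely, let $\cL$ be loopless and not transversal. We prove that $\Delta(\cL)>0$ by induction on $|E|$.

Suppose first that some tangency has $Y_e=0$ for some $e$. Forgetting the block $e$ gives a tangency of the loopless model $\cL_{\setminus e}$. So $\Delta(\cL)\geq\Delta(\cL_{\setminus e})>0$ by Lemma~\ref{lem:monotone}.

Suppose next that no tangency is of this kind, but that some tangency has $\Sigma_e=0$. Forgetting the block $e$ gives a tangency of $\cL_{/e}$. We check that $\cL_{/e}$ is loopless. If a block $e'\neq e$ vanished on $\cL^{\{e\}}$, then $\Sigma_{e'}=0$, and the linear form on $\cL$ defined by $Y_{e'}$ would factor through the block $e$. We could then replace $Y_{e'}$ by $0$ and modify $Y_e$ to obtain a tangency of the first kind. So $\cL_{/e}$ is loopless, and $\Delta(\cL)\geq\Delta(\cL_{/e})>0$.

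In the remaining case Lemma~\ref{lem:escape} applies. Finally, $g\cL$ attains the bound for general $g\in G$, so it is transversal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Formula \eqref{eq:delta} was proved in Corollary~\ref{cor:generic}, and the criterion for strict inequality is Theorem~\ref{thm:main} with one block. By Proposition~\ref{prop:poly}, the right side of \eqref{eq:delta} is a polynomial in $n$ of degree at most $r-1$. For $n>r$, it is bounded below by the reciprocal ML degree of a general $r$-dimensional space of diagonal matrices. By \cite[Corollary 1.2]{EFSS} that degree is $\sum_{i=1}^r\binom{n-i-1}{r-i}2^{r-i}$, which grows like a positive multiple of $n^{r-1}$. So the degree of our polynomial is exactly $r-1$.
\end{proof}

By Proposition~\ref{prop:poly}, the polynomials $A_1,\dots,A_4$ determine
\[
a_{n,1}=2n,\qquad a_{n,2}=6\tbinom n2,\qquad a_{n,3}=4\tbinom n2+22\tbinom n3,\qquad a_{n,4}=38\tbinom n3+92\tbinom n4 .
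\]
Substituting these and $a_{n,0}=1$ into \eqref{eq:delta} gives the formulas of \cite{CMR,Man} for $r\le4$, and \eqref{eq:five} for $r=5$.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
After a real congruence we may assume that $I\in\cL$. Real positive definite matrices are Zariski dense, so we may take the general matrix $S$ to be one of them. By Proposition~\ref{prop:euler}, $\rmld(\cL)$ is up to sign the Euler characteristic of
\[
\Omega=\{[\Sigma]\in\PP\cL\mid\det\Sigma\neq0,\ \tr(S\Sigma^{-1})\neq0\}.
\]
Complex conjugation acts freely on $\Omega\setminus\Omega(\RR)$. So $\rmld(\cL)$ has the same parity as the compactly supported Euler characteristic $\chi_c(\Omega(\RR))$.

The point $[I]$ lies in $\Omega(\RR)$. Project the rest of $\Omega(\RR)$ away from this point. For a real $\Sigma\in\cL\setminus\RR I$, the fiber over the class of $\Sigma$ is the set of $t\in\RR$ with $[\Sigma+tI]\in\Omega$. Let $\lambda_1,\dots,\lambda_k$ be the distinct eigenvalues of $\Sigma$, with spectral projections $\Pi_1,\dots,\Pi_k$. Then
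\[
\tr\big(S(\Sigma+tI)^{-1}\big)=\sum_{i=1}^k\frac{\tr(S\Pi_i)}{t+\lambda_i}.
\]
The numerators are positive, so this function has exactly $k-1$ real zeros, one between each pair of consecutive poles. The fiber is therefore a union of $2k$ open intervals, and its $\chi_c$ is even. By semialgebraic triviality $\chi_c(\Omega(\RR)\setminus\{[I]\})$ is even, and so $\chi_c(\Omega(\RR))$ is odd.

The last assertion follows because the subspaces satisfying the hypothesis are Zariski dense in each Grassmannian $\Gr(r,\bS^n)$ with $r\geq1$.
\end{proof}

\begin{rem}
Positive definiteness cannot be omitted from Theorem~\ref{thm:odd}. For the real pencil $\left(\begin{smallmatrix}y&x\\x&0\end{smallmatrix}\right)\oplus(y)$ in $\bS^3$, the variety $\Omega$ is $\PP^1$ minus four points, so the reciprocal ML degree is $2$.

For models that are not transversal, Theorem~\ref{thm:main} gives only a strict inequality, and no formula in terms of $P$ and $\mathbf n$ alone is possible. Indeed, regarded as models with one block, the pencil above and the pencil $\operatorname{diag}(x,x,y)$ have the same polymatroid and are both non-transversal, but their degrees are $2$ and $1$.
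\end{rem}

\end{document}
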